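\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\Dp}{(-\Delta)_p^s}

\begin{document}

\begin{center}
\textbf{Optimal dimension for radial stable solutions and extremal solutions\\ of the fractional $p$-Laplacian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study radially decreasing stable solutions of $\Dp u=f(u)$ in a ball of $\R^N$, $N>sp$, for an arbitrary nonlinearity $f\ge0$. For every $1<p\le2$ and $s\in(0,1)$ we find the optimal range of dimensions: a H\"older estimate independent of $f$ holds if and only if the singular solution $-sp\log|x|$ of the exponential equation is unstable. For every $p>1$ the estimate holds when $N\le sp+4$, and the constant $4$ is the best possible. In these dimensions the extremal solution in the ball is bounded, without any convexity or upper growth assumption on $f$. When the logarithmic solution is stable, we prove that it is the extremal solution for its own exterior values.

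The logarithmic criterion does not extend to all $p$. For $N=5$, large $p$ and a suitable $s$, we construct an unbounded stable solution with an increasing nonlinearity, although the logarithmic solution is unstable.
\end{abstract}

\section{Introduction}
This paper deals with the regularity of the extremal solution of
\[
\begin{cases}
\Dp u=\lambda f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega,
\end{cases}
\tag{$P_\lambda$}
\]
where $p>1$, $s\in(0,1)$, $\lambda>0$, $\Omega$ is a smooth bounded domain, and
\begin{itemize}
\item[$(F_1)$] $f\in C^1(\R)$ is nondecreasing, $f(0)>0$, and $f(t)/t^{p-1}\to\infty$ as $t\to\infty$.
\end{itemize}
By a theorem of Zhang \cite[Theorem 1.5]{Z}, there is $\lambda^*\in(0,\infty)$ such that $(P_\lambda)$ has a bounded minimal solution $u_\lambda\in W_0^{s,p}(\Omega)$ for $\lambda<\lambda^*$, and no bounded solution for $\lambda>\lambda^*$. The functions $u_\lambda$ are stable and increase to the \emph{extremal function} $u^*$. The basic question is to find the dimensions in which $u^*$ is bounded for every $f$. We first recall what is known.

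\subsection{Laplacian and $p$-Laplacian cases}
For $s=1$ and $p=2$, the solution $-2\log|x|$ of the exponential equation is stable exactly when $N\ge10$. Cabr\'e and Capella \cite{CC} proved that in a ball $u^*$ is bounded for every $f$ if $N\le9$. Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} obtained an interior estimate in the same dimensions without symmetry.

For the $p$-Laplacian, Cabr\'e, Capella and Sanch\'on \cite{CCS} showed that the optimal range for radial stable solutions is $N<p+\frac{4p}{p-1}$. This is again the range where the logarithmic solution is unstable. Without symmetry, it was reached for $p>2$ by Cabr\'e, Miraglio and Sanch\'on \cite{CMS}.

\subsection{Fractional Laplacian case}
For $p=2$ and $s<1$ the problem was introduced by Ros-Oton and Serra \cite{RS}. If $N>2s$, the solution $-2s\log|x|$ is unstable exactly when
\begin{equation}\label{gamma}
\frac{\Gamma(\frac N2)\Gamma(1+s)}{\Gamma(\frac{N-2s}2)}>\frac{\Gamma^2(\frac{N+2s}4)}{\Gamma^2(\frac{N-2s}4)}.
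\end{equation}
This holds for all $s$ if $N\le7$; see Ros-Oton \cite{RO}, who proved boundedness under \eqref{gamma} for $f=e^u$ in symmetric convex domains. For general $f$ in a ball, Sanz-Perela \cite{SP} obtained the range $2\le N<2(s+2+\sqrt{2(s+1)})$. The survey \cite{C} lists the sufficiency of \eqref{gamma} for general $f$ as open, even for radial solutions. Xiao \cite{X} has since proved it, without symmetry, for nonnegative \emph{convex} $f$. That proof uses both the linearity of the operator and the convexity of $f$.

\subsection{Fractional $p$-Laplacian case}
For $p\ne2$ and $s<1$, the only results we know of are those of \cite{Z}, which hold in general domains. They give $u^*\in L^\infty$ for $N<\frac{sp^2}{p-1}$ if $p\ge2$ and $(f-f(0))^{1/(p-1)}$ is convex. They give the range $N<sp+\frac{4sp}{p-1}$ if, besides a convexity assumption, $ff''/f'^2$ has a limit larger than $\frac{p-2}{p-1}$. There is also a bound for power-like $f$. All these bounds tend to zero with $s$, and \cite{Z} leaves the optimal dimension open.

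\subsection{Main results}
From now on $\Omega=B_1$, $B_1^*=B_1\setminus\{0\}$ and $N>sp$. We put
\[
\sigma=sp,\qquad a=\frac{N-\sigma}2,\qquad b=a-1,\qquad c=\frac{N+\sigma}2,\qquad J(z)=|z|^{p-2}z .
\]
As in \cite{Z}, $\Dp$ is the differential of $\frac1p\iint|u(x)-u(y)|^p|x-y|^{-N-\sigma}dxdy$, and the stability inequality for $\Dp u=f(u)$ is
\begin{equation}\label{stab}
(p-1)\iint\frac{|u(x)-u(y)|^{p-2}(\varphi(x)-\varphi(y))^2}{|x-y|^{N+\sigma}}\,dxdy-\int f'(u)\varphi^2dx\ge0 .
\end{equation}
By scaling, $u_\infty=-\sigma\log|x|$ solves $\Dp u=\lambda_\infty e^u$ for a constant $\lambda_\infty$, which is positive by \eqref{op} below. Let $d\omega$ be the uniform probability measure on $\Sp$, and define
\begin{gather}
k(\tau)=\int_{\Sp}(2\cosh\tau-2\omega_1)^{-c}d\omega,\notag\\
\M=\int_0^\infty\big[\sigma\tau\sinh a\tau-(p-1)(\cosh a\tau-1)\big]\tau^{p-2}k(\tau)\,d\tau .\label{M}
\end{gather}
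We shall see that $u_\infty$ is unstable exactly when $\M>0$. For $p=2$ this is therefore condition \eqref{gamma}. Our assumption on the dimension is
\begin{itemize}
\item[$(D)$] either $1<p\le2$ and $\M>0$, or $p>1$ and $N\le sp+4$.
\end{itemize}

\begin{theorem}\label{T1}
Let $\Omega=B_1$ and assume $(D)$. Then for every $f$ satisfying $(F_1)$, $u^*$ belongs to $W_0^{s,p}(B_1)\cap L^\infty(B_1)$ and solves $(P_{\lambda^*})$.
\end{theorem}

This follows from an estimate that needs neither monotonicity of $f$ nor zero exterior values.

\begin{definition}\label{def}
Let $u:\R^N\setminus\{0\}\to\R$ be radial and nonincreasing, with $\sup_{r>0}(u(r)-u(2r))<\infty$. Let $f\in C^1(\R)$, and suppose that $u\in C(B_1^*)\cap W^{s,p}_{loc}(B_1^*)$ solves $\Dp u=f(u)$ weakly in $B_1^*$. We call $u$ a radial stable solution if one of the following holds.
\begin{itemize}
\item[$(S_1)$] For every compact annulus $K\subset B_1^*$, $u$ minimizes the energy among the functions $w\le u$ that agree with $u$ outside $K$ and are sufficiently close to $u$ in $L^\infty$.
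\item[$(S_2)$] $u\in C^2(B_1^*)$, $u_r<0$ in $B_1^*$, and \eqref{stab} holds for all radial $\varphi\in C^1_c(B_1^*)$.
\end{itemize}
\end{definition}

Minimal solutions satisfy $(S_1)$. Logarithmic singularities at the origin are allowed.

\begin{theorem}\label{T2}
Assume $(D)$. There are $C,\gamma>0$ and $r_0\in(0,1)$, depending only on $N,s,p$, such that every radial stable solution with $f\ge0$ is bounded near the origin and satisfies
\[
u(0^+)-u(r)\le Cr^\gamma\sup_{\rho\ge r_0}\big(u(\rho)-u(2\rho)\big),\qquad 0<r<1 .
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $p>1$ and $s\in(0,1)$.
\begin{itemize}
\item[\rm(i)] $u_\infty$ satisfies $(S_2)$ if and only if $\M\le0$.
\item[\rm(ii)] If $\M\le0$, the problem $\Dp u=\lambda e^u$ in $B_1$, $u=u_\infty$ in $\R^N\setminus B_1$, with $\lambda>0$, has a solution bounded in $B_1$ exactly when $\lambda<\lambda_\infty$. Its minimal solutions increase to $u_\infty$ as $\lambda\uparrow\lambda_\infty$.
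\end{itemize}
\end{theorem}

Together, these give the nonlocal counterpart of the theorem in \cite{CCS}.

\begin{corollary}\label{cor}
Let $1<p\le2$ and $s\in(0,1)$. All radial stable solutions, for all $f\ge0$, are bounded near the origin if and only if $-sp\log|x|$ is unstable.
\end{corollary}

In view of \cite{CCS,X} one would expect the same statement for every $p$. It is false.

\begin{theorem}\label{T4}
Let $N=5$ and $sp=1-\frac3p$, with $p$ sufficiently large. Then $\M>0$, but there is a positive increasing $f$ satisfying $(F_1)$ for which $\Dp u=f(u)$ has a radial stable solution $u\in W^{s,p}_{loc}(\R^N)\cap C^\infty(\R^N\setminus\{0\})$ with $u(0^+)=\infty$.
\end{theorem}

\begin{remark}\label{rem}\rm
The following facts about $\M$ are checked at the end of Section \ref{s3}.
\begin{itemize}
\item[(a)] $\M>0$ if $N\le sp+\frac{4sp}{p-1}$.
\item[(b)] $\M>0$ if $p\le2$ and \eqref{gamma} holds with $sp/2$ in place of $s$. Thus Theorem \ref{T1} covers $2\le N\le7$ for all $s\in(0,1)$ and $1<p\le2$.
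\item[(c)] $\M<0$ if $sp>1$ and $N\ge sp+\frac{4sp}{sp-1}$.
\item[(d)] If $N$ and $sp$ are fixed and $N>sp+4$, then $\M<0$ for large $p$. So the constant $4$ in $(D)$ cannot be increased.
\end{itemize}
\end{remark}

\begin{remark}\rm
We do not treat nonradial solutions, and for a fixed $p>2$ we do not determine the optimal dimension. The singular solutions in Theorems \ref{T3} and \ref{T4} have nonzero exterior values, as does the example showing optimality in \cite{X}. We do not claim that the solution in Theorem \ref{T4} is extremal.
\end{remark}

Our starting point is the test function $|x|^{-a}\,x\cdot\nabla u$ of \cite{CC,CCS,CFRS}. We use it as a deformation of the domain, so $u$ need not be differentiable. In the variable $t=-\log|x|$ it leads to a linear inequality for the increments $\Phi(\tau)=\int|u(t+\tau)-u(t)|^pdt$, with a kernel that changes sign. For $p=2$ such forms can be diagonalized by the Mellin transform, as in \cite{X}. For $p<2$ we use instead two monotonicity formulas for averages of $\Phi$. Both are equalities for $\Phi(\tau)=\tau^p$, which corresponds to the logarithm, and this is why the result is sharp. The example in Theorem \ref{T4} is a periodic modification of the logarithm containing very thin, steep layers.

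Section \ref{s2} derives the inequality for radial stable solutions, and Section \ref{s3} contains the main integral estimate. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s4}, Theorem \ref{T3} in Section \ref{s5}, and Theorem \ref{T4} in Section \ref{s6}.

\section{Stability inequality for radial solutions}\label{s2}
Write $u(x)=U(t)$ with $t=-\log|x|$, so that $U$ is nondecreasing. For two points $t,t'$ we set $\tau=t-t'$ and $\delta U=U(t)-U(t')$. Up to a positive factor, the energy is
\[
E(U)=\frac1{2p}\iint|\delta U|^p\mathcal K\,dtdt'-\int F(U)e^{-Nt}dt,\qquad \mathcal K=e^{-a(t+t')}k(\tau),\quad F'=\frac f{2|\Sp|}.
\]
For perturbations supported in a compact interval $I\subset(0,\infty)$, the integrals are restricted to pairs with a point in $I$, and to $I$. They are then finite. Where $U$ is smooth and $U'>0$,
\begin{equation}\label{op}
\Dp u=2|\Sp|\,e^{\sigma t}\,{\rm P.V.}\!\int_\R J\big(U(t)-U(t-\tau)\big)e^{a\tau}k(\tau)\,d\tau .
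\end{equation}

We need the further kernels
\begin{gather*}
k_1(\tau)=\int_{\Sp}\omega_1(2\cosh\tau-2\omega_1)^{-c}d\omega,\qquad D=k-k_1>0,\qquad m=e^{b\tau}k_1,\\
W=k-k_1\cosh b\tau,\qquad G=-W',\qquad Y=W''.
\end{gather*}
The functions $k,k_1,D,W,Y$ are even. For $\tau>0$ we have the classical formula
\[
\int_{\Sp}(2\cosh\tau-2\omega_1)^{-z}d\omega=e^{-z\tau}\,{}_2F_1\big(z,z+1-\tfrac N2;\tfrac N2;e^{-2\tau}\big).
\]
An integration by parts shows that $k_1$ is $2c/N$ times the kernel $k$ in dimension $N+2$, with the same $\sigma$. Hence, for $\tau>0$,
\begin{equation}\label{series}
\begin{gathered}
k=\sum_{j\ge0}\alpha_je^{-(c+2j)\tau},\qquad k_1=\sum_{j\ge0}\beta_je^{-(c+1+2j)\tau},\\
\alpha_0=1,\qquad\beta_j=\alpha_j\Big(1+\frac\sigma{N+2j}\Big),\qquad\alpha_{j+1}=\beta_j\Big(1+\frac\sigma{2j+2}\Big).
\end{gathered}
\end{equation}
Set $\alpha_{-1}=\beta_{-1}=0$. Since $\beta_{j-1}=\alpha_j(1-\frac\sigma{\sigma+2j})$ and $\alpha_j=\beta_j(1-\frac{\sigma}{N+\sigma+2j})$, we have
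\begin{equation}\label{inter}
2\alpha_j>\beta_j+\beta_{j-1},\qquad\text{and, if }N\ge2,\qquad\alpha_j+\alpha_{j+1}>2\beta_j .
\end{equation}
Comparing coefficients gives, for $\tau\ne0$,
\begin{equation}\label{ode}
m'=e^{a\tau}(k'+ck),\qquad k''+(\sigma+2)\coth\tau\,k'=c(b-1)k .
\end{equation}
Euler's transformation of ${}_2F_1$ gives, for $\tau>0$,
\begin{equation}\label{euler}
(2\sinh\tau)^{1+\sigma}k(\tau)=\int_{\Sp}(2\cosh\tau-2\omega_1)^{-b}d\omega .
\end{equation}

For $|\tau|\le1$ and $j\le2$, the defining integrals show that
\begin{equation}\label{bounds}
k\asymp|\tau|^{-1-\sigma},\qquad|k^{(j)}|+|k_1^{(j)}|\le C|\tau|^{-1-\sigma-j},\qquad|D''|\le C|\tau|^{-1-\sigma}.
\end{equation}
By \eqref{series}, $k$, $m$ and their derivatives are $O(e^{-\sigma|\tau|})$ for $|\tau|\ge1$. We put $k_*=|\tau|^{-1-\sigma}$ for $|\tau|\le1$ and $k_*=e^{-\sigma|\tau|}$ otherwise, so that $|Y|\le Ck_*$. Since $2W=2k-m(\tau)-m(-\tau)$, \eqref{ode} yields
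\begin{equation}\label{G}
G=(\cosh a\tau-1)k'+c\sinh(a\tau)k=\big((\cosh a\tau-1)k\big)'+\sigma\sinh(a\tau)k .
\end{equation}
Integrating by parts in \eqref{M}, which is allowed because $p>\sigma$, we get
\begin{equation}\label{M2}
\M=\int_0^\infty\tau^{p-1}G\,d\tau=\frac1p\int_0^\infty\tau^pY\,d\tau=(p-1)\int_0^\infty\tau^{p-2}W\,d\tau .
\end{equation}

For $\zeta\in C_c^\infty(0,\infty)$ define $Z_\zeta=-\partial_t\partial_{t'}\mathcal B_\zeta$, where
\begin{equation}\label{B}
\begin{aligned}
\mathcal B_\zeta(t,t')&=m(\tau)\zeta(t)^2+m(-\tau)\zeta(t')^2-2k(\tau)\zeta(t)\zeta(t')\\
&=m(\tau)\big(\zeta(t)-e^{-b\tau}\zeta(t')\big)^2-2D(\tau)\zeta(t)\zeta(t').
\end{aligned}
\end{equation}
The bounds above give $|Z_\zeta|\le C\|\zeta\|_{C^2}^2k_*$. If $\zeta=1$ on an interval containing $t$ and $t'$, then $Z_\zeta=-2Y(\tau)$.

\begin{lemma}\label{inner}
Every radial stable solution satisfies
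\begin{equation}\label{main}
\iint|\delta U|^pZ_\zeta\,dtdt'\ge0\qquad\text{for all }0\le\zeta\in C_c^\infty(0,\infty).
\end{equation}
If $U\in C^\infty(\R)$ is any solution with $0<U'\le C$, then the left side of \eqref{stab} at $\varphi=e^{at}U'\zeta$ is a positive constant times
\begin{equation}\label{level}
\iint|\delta U|^{p-2}\mathcal B_\zeta\,dU(t)\,dU(t').
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Let $\chi_\e$ be the flow of $\Psi\in C_c^\infty(0,\infty)$. Put $U_\e=U\circ\chi_{-\e}$ and $\mathcal E(\e)=E(U_\e)$. After a change of variables, $\e$ appears only in the weights, so $\mathcal E$ is $C^2$ by \eqref{bounds}. Let $L_\Psi g=\partial_t(\Psi g)$, and let $L'_\Psi$ be the same operator in $t'$. Then
\begin{equation}\label{der}
\mathcal E^{(j)}(0)=\frac1{2p}\iint|\delta U|^p(L_\Psi+L'_\Psi)^j\mathcal K-\int F(U)L_\Psi^je^{-Nt},\qquad j=1,2 .
\end{equation}
The first term of $E$ is convex. Testing the equation with $U_\e-U$ therefore gives
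\[
\mathcal E(\e)-\mathcal E(0)\ge-C\|U_\e-U\|_{L^\infty}\|U_\e-U\|_{L^1}.
\]
The right side is $o(|\e|)$, because $U$ is continuous and monotone. This holds for both signs of $\e$, so $\mathcal E'(0)=0$ for every $\Psi$.

Take $\Psi=e^{at}\zeta$ and $X=\Psi\Psi'-N\Psi^2$, so that $L_\Psi^2e^{-Nt}=L_Xe^{-Nt}$. Subtracting from $\mathcal E''(0)$ the first variation along $X$, which is zero, removes $F$ from \eqref{der}. By \eqref{ode},
\[
(L_\Psi^2-L_X)\mathcal K=\partial_t\big[\Psi^2(\partial_t\mathcal K+N\mathcal K)\big]=\partial_t\big[\zeta(t)^2m'(\tau)\big],\qquad L_\Psi L'_\Psi\mathcal K=\partial_t\partial_{t'}\big[k\zeta(t)\zeta(t')\big].
\]
Thus $\mathcal E''(0)=\frac1{2p}\iint|\delta U|^pZ_\zeta$.

Under $(S_1)$, if $\zeta\ge0$ then $U_\e\le U$ for $\e>0$, and so $\mathcal E''(0)\ge0$. If $U\in C^2(0,\infty)$ and $U'>0$, then $\varphi_\e=(U_\e-U)/\e\to-\Psi U'$ in $C^1$, and $|\delta\varphi_\e|\le C|\delta U|$. By Taylor's formula and dominated convergence, $\mathcal E''(0)$ is the second variation of $E$ at $\Psi U'$. This proves \eqref{main} under $(S_2)$.

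Finally, $\partial_t\partial_{t'}|\delta U|^p=-p(p-1)|\delta U|^{p-2}U'(t)U'(t')$, so two integrations by parts give \eqref{level}. There are no terms on the diagonal, since $p>\max\{1,\sigma\}$.
\end{proof}

\section{Integral estimates for monotone functions}\label{s3}
In this section $V:\R\to\R$ is continuous, nondecreasing, and constant near $-\infty$ and near $+\infty$. We set
\[
\Phi(\tau)=\int_\R\big(V(t+\tau)-V(t)\big)^pdt,\qquad\tau>0 .
\]

\begin{proposition}\label{key}
Assume $(D)$. There is $C=C(N,s,p)$ such that, whenever $\int_0^1\Phi\,\tau^{-1-\sigma}d\tau<\infty$,
\[
\Phi(1)\le C\int_0^\infty Y\Phi\,d\tau .
\]
\end{proposition}

Mollifying $V$ does not increase $\Phi$, so by dominated convergence we may assume throughout that $V$ is smooth. By Minkowski's inequality $\Phi^{1/p}$ is subadditive. Since $\Phi$ is nondecreasing, this implies
\begin{equation}\label{doub}
\Phi(1)\le C(\tau_0,p)\,\Phi(\tau_0)\qquad\text{for every }\tau_0>0 .
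\end{equation}
Let $\mu$ be the image of the finite measure $p(p-1)(\delta V)^{p-2}\mathbf 1_{\{t>t'\}}dV(t)dV(t')$ under $(t,t')\mapsto t-t'$. The number $(V(x+\tau)-V(x))^p$ is the mass of the triangle $\{x<t'<t<x+\tau\}$. Integrating in $x$ gives $\Phi(\tau)=\int(\tau-y)_+d\mu(y)$, and Fubini's theorem gives
\begin{equation}\label{three}
\int_0^\infty Y\Phi\,d\tau=\int_0^\infty G\Phi'\,d\tau=\int W\,d\mu .
\end{equation}

\subsection{Two monotonicity formulas}
\begin{lemma}\label{mono1}
Let $1<p\le2$. Let $Y_0\in C^2(0,\infty)$ be negative for large $\tau$, with $Y_0''\ge0$ on $\{Y_0>0\}$. If $\tau^pY_0$ is integrable and has positive integral, then $\Phi(1)\le C(Y_0,p)\int_0^\infty Y_0\Phi$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $g(\tau)=\tau^{1-p}\Phi(\tau)$. The subadditivity of $\Phi^{1/p}$ and H\"older's inequality give $g(x+y)\le g(x)+g(y)$. We claim that
\begin{equation}\label{A}
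\mathcal A(L)=\frac{12}{L^4}\int_0^Lx(L-x)g(x)\,dx\quad\text{is nonincreasing, and}\quad\Phi(L)\le L^p\mathcal A(L).
\end{equation}
For the inequality, integrate $g(L)\le g(x)+g(L-x)$ against $x(L-x)$. For the monotonicity, note that
\[
2x\int_0^{L-x}y(x+y)^2dy-\frac{x^5}6=\frac{L^3}6x(3L-4x).
\]
Therefore
\[
0\le\iint_{x,y>0,\ x+y<L}\big[g(x)+g(y)-g(x+y)\big]xy(x+y)^2dxdy=\frac{L^3}6\int_0^Lx(3L-4x)g\,dx=-\frac{L^8}{72}\mathcal A'(L).
\]

A positive convex function cannot vanish at both ends of an interval. Hence $\{Y_0>0\}=(0,\tau_0)$, and $(Y_0)_+$ is convex and nonincreasing. Since $p\le2$, so is $\tau^{p-2}(Y_0)_+$. This function thus equals $\int_{(0,\tau_0]}(L-\tau)_+d\pi(L)$ for a measure $\pi\ge0$. By \eqref{A},
\[
\int_0^{\tau_0}Y_0\Phi=\int\frac{L^4}{12}\mathcal A(L)\,d\pi\ge\mathcal A(\tau_0)\int_0^{\tau_0}\tau^pY_0,\qquad\int_{\tau_0}^\infty Y_0\Phi\ge\mathcal A(\tau_0)\int_{\tau_0}^\infty\tau^pY_0 .
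\]
Add these, and use $\mathcal A(\tau_0)\ge\tau_0^{-p}\Phi(\tau_0)$ and \eqref{doub}.
\end{proof}

\begin{lemma}\label{mono2}
Let $1<p\le2$. Let $G_0\in C(0,\infty)$ vanish at $\tau_0$, with $\tau G_0$ nonincreasing on $(0,\tau_0]$ and $G_0\le0$ on $(\tau_0,\infty)$. If $\tau^{p-1}G_0$ is integrable and has positive integral, then $\Phi(1)\le C(G_0,p)\int_0^\infty G_0\Phi'$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $q=p-1\in(0,1]$. The main point is that $h=\Phi'$ satisfies
\begin{equation}\label{C}
h(L)\le q\int_0^Lh(\tau)\frac{d\tau}\tau\qquad\text{for all }L>0 .
\end{equation}
Let $I^qg(L)=\Gamma(q)^{-1}\int_0^L(L-y)^{q-1}g(y)dy$. We first prove \eqref{C} for $h=I^q\cos$, following Gasper's idea \cite{Ga} of using squares of Bessel functions. The right side of \eqref{C} minus the left side equals
\[
L^{2+q}\sum_{n\ge0}\frac{(-1)^n(2n+2)L^{2n}}{(2n+2+q)\Gamma(2n+3+q)} .
\]
With $\nu=\frac{1+q}2$, the power series for the square of the Bessel function $\mathcal J_\nu$ gives
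\[
H(L):=\sum_{n\ge0}\frac{(-1)^n\Gamma(n+1+\frac q2)(L/2)^{2n}}{n!\,\Gamma(n+\frac{3+q}2)\Gamma(n+2+q)}=\sqrt\pi\,(L/2)^{-2\nu}\mathcal J_\nu(L/2)^2\ge0 .
\]
By the duplication formula, the ratio of the coefficients of the two series is a positive constant times
\[
\frac{\Gamma(n+2)\Gamma(n+2+q)}{\Gamma(n+2+\frac q2)^2}=\sum_{j\ge0}\frac{(q/2)_j^2}{j!\,(n+2+q)_j}=\int_{[0,1]}\theta^nd\pi(\theta).
\]
The first equality is Gauss's summation theorem. The second holds with a finite measure $\pi\ge0$, because $(j-1)!/(z)_j=\int_0^1\theta^{z-1}(1-\theta)^{j-1}d\theta$. The first series is thus a positive multiple of $\int H(L\sqrt\theta)d\pi\ge0$.

By scaling and superposition, \eqref{C} holds for $h=I^qA$ whenever $A$ is even, continuous and positive definite. If $p=2$, then $\Phi'=2I^1A$ with $A$ the autocorrelation of $V'$, and \eqref{C} follows.

Let $p<2$. For $\eta>0$, the image of $dV$ under the diffeomorphism $t\mapsto t+\eta V(t)$ has a continuous, compactly supported density. Its autocorrelation $A_\eta$ is positive definite, and
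\[
I^qA_\eta(L)=\frac1{\Gamma(q)}\iint_{t>t'}(L-\tau-\eta\,\delta V)_+^{q-1}dV(t)dV(t').
\]
Integrating against $\eta^{-q}d\eta$ and using the Beta integral, we obtain
\[
\int_0^\infty\eta^{-q}I^qA_\eta(L)\,d\eta=\Gamma(1-q)\iint_{0<\tau<L}(\delta V)^{p-2}dV(t)dV(t')=\frac{\Gamma(1-q)}{p(p-1)}\Phi'(L).
\]
Now \eqref{C} for $\Phi'$ follows from Tonelli's theorem.

By \eqref{C}, the function $\mathcal A_1(L)=qL^{-q}\int_0^L\Phi'\,d\tau/\tau$ is nonincreasing, and $\Phi'(L)\le L^q\mathcal A_1(L)$. On $(0,\tau_0)$ write $\tau G_0$ as a superposition of the functions $\mathbf 1_{(0,L)}$ with $L\le\tau_0$. As in the previous proof,
\[
\int_0^\infty G_0\Phi'\ge\mathcal A_1(\tau_0)\int_0^\infty\tau^qG_0 .
\]
Since $\mathcal A_1(\tau_0)\ge q\tau_0^{-p}\Phi(\tau_0)$, \eqref{doub} ends the proof.
\end{proof}

\subsection{Shape of the kernel}
\begin{lemma}\label{shape1}
Let $b>1$. Then either $G<0$ on $(0,\infty)$, or there is $\tau_0$ such that $G<0$ on $(\tau_0,\infty)$ while $\tau^\sigma G$ is positive and nonincreasing on $(0,\tau_0)$. The first case occurs if $(\sigma-1)a\ge2\sigma$.
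\end{lemma}

\begin{proof}[\bf Proof]
Put $h=a/2>1$. Differentiating \eqref{G} and eliminating $k''$ by \eqref{ode}, we find
\begin{gather*}
G'=PG-2cRk,\\
P=N\coth h\tau-(\sigma+2)\coth\tau,\qquad R=N-h-\frac{\sigma+2}2\Big(1+\frac{\sinh b\tau}{\sinh\tau}\Big).
\end{gather*}
The function $R$ decreases strictly from $R(0)=\sigma-(\sigma-1)h$ to $-\infty$. Since $P(\infty)>0$ and $G(\infty)=0$,
\begin{equation}\label{Grep}
G(\tau)=2c\int_\tau^\infty R(y)k(y)e^{-\int_\tau^yP}dy .
\end{equation}
So $G<0$ on $\{R\le0\}$, while $e^{-\int_1^\tau P}G$ decreases strictly on $\{R>0\}$. This proves the assertions about signs, and shows that $R>0$ on $[0,\tau_0]$ in the second case.

The function $x\coth x$ is convex and increasing, so $\tau P$ is increasing. Its value at $0$ is $1+R(0)/h$, which is positive in the second case. By \eqref{euler}, $\tau^{1+\sigma}k$ is decreasing. For $\tau<\tau_0$, \eqref{Grep} therefore gives
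\[
G(\tau)\le2cR(\tau)k(\tau)\int_\tau^\infty(\tau/y)^{1+\sigma+\tau P(\tau)}dy=\frac{2c\,\tau Rk}{\sigma+\tau P}.
\]
Hence $-\tau G'=2c\tau Rk-\tau PG\ge\sigma G$.
\end{proof}

This fits Lemma \ref{mono2} when $\sigma\ge1$. For $\sigma<1$ and $N\ge5$ we use that the sequences $(\alpha_j)_{j\ge-1}$ and $(\beta_j)_{j\ge-1}$ are \emph{concave}. To see this, put $z=\sigma/2<1/2$, $x=j+1$, $y=j+N/2$, $x'=x-1+z$ and $y'=y-1+z$. Then
\[
\frac{\alpha_{j+1}+\alpha_{j-1}}{\alpha_j}-2=z^2\Big(\frac1{xy}+\frac1{x'y'}\Big)-z(1-z)\Big(\frac1{xx'}+\frac1{yy'}\Big)\le0,
\]
because $xx'+yy'-xy-x'y'=(y'-x)(y-x')\ge0$. The sequence $\beta_j/\beta_0$ is the sequence $\alpha_j$ of dimension $N+2$, so it is concave too.

\begin{lemma}\label{shape2}
If $\sigma<1$ and $N\ge7$, then $Y''\ge0$ on $\{\tau>0:Y>0\}$.
\end{lemma}

\begin{proof}[\bf Proof]
{\sl Step 1: a Laplace density with one sign change.} Let $g_0,g_1$ be the piecewise linear functions with nodes $g_0(c+2j)=\alpha_j$ and $g_1(c+1+2j)=\beta_j$, $j\ge-1$, extended by zero to the left. Put $\Theta=\tau^2/\sinh^2\tau$. Since $\int(1-|\xi|/2)_+e^{-\xi\tau}d\xi=2/\Theta$ and $c-1-b=\sigma$, \eqref{series} gives
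\[
W(\tau)=\frac{\Theta(\tau)}2\int_\sigma^\infty\rho(\xi)e^{-\xi\tau}d\xi,\qquad\rho(\xi)=g_0(\xi)-\tfrac12g_1(\xi+b)-\tfrac12g_1(\xi-b).
\]
By \eqref{inter}, $g_0\ge g_1$. As $g_1$ is concave on $[c-1,\infty)$, we get $\rho\ge0$ on $[c-1+b,\infty)$. Clearly $\rho\le0$ on $[\sigma,c-2]$.

On $[c-2,c-1+b]$ the function $\rho$ is nondecreasing. Indeed $g_1(\xi-b)=0$ there, and $b>2$. So for $c+2j-2<\xi<c+2j$, concavity and \eqref{inter} give
\[
g_1'(\xi+b)\le\tfrac12(\beta_j-\beta_{j-1})\le\alpha_j-\beta_{j-1}\le\alpha_j-\alpha_{j-1}=2g_0'(\xi).
\]
Moreover $\rho(c-1)\le(1-\beta_0)/2<0$. Thus there is $\xi_0\ge c-1\ge5/2$ such that $\rho\le0$ before $\xi_0$ and $\rho\ge0$ after it. On $[\sigma,3/2]$ we have $\rho=-\beta_0(\xi-\sigma)/4$.

\smallskip
{\sl Step 2: the factor $\Theta$.} Let $\theta=-\Theta'/\Theta=2(\coth\tau-1/\tau)$, an increasing concave function on $(0,\infty)$. From $\theta'=-2\sum_{n\ne0}(\tau-i\pi n)^{-2}$ we get $\theta'\le2/3$, $|\theta''|\le1/2$ and $|\theta'''|\le1$. We also have $2\theta'^2+\theta'''\ge0$. With $v=1/\Theta$, this inequality reads $5(v-1)+(1-1/v)\ge2\tau^2$. It follows from $v-1\ge\frac{\tau^2}3+\frac{2\tau^4}{45}$ and $1-\frac1v\ge\frac{\tau^2}3-\frac{\tau^4}9$.

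Fix $\tau$ and put $y=\xi+\theta$. The second and fourth $\tau$-derivatives of $\Theta e^{-\xi\tau}$ are this function multiplied by
\[
w=y^2-\theta'\qquad\text{and}\qquad w_4=w^2-4\theta'w-(2\theta'^2+\theta''')+4\theta''y .
\]
Let $y_0$, $w_0$ and $\kappa$ be the values of $y$, $w$ and $w_4/w$ at $\xi_0$. We have $w_4\ge y^4-4y^2-2y-1$ and $y_0\ge5/2$, so $\kappa>0$. Furthermore
\[
w_4-\kappa w=w(w-w_0)+(2\theta'^2+\theta''')\Big(\frac w{w_0}-1\Big)-4\theta''\frac{yy_0}{w_0}\Big(\frac wy-\frac{w_0}{y_0}\Big).
\]
The last two terms have the sign of $\xi-\xi_0$, and so does the first when $\xi\ge3/2$. By Step 1,
\[
Y''-\kappa Y\ge\frac{\beta_0\Theta}8\,I,\qquad I=\int_\sigma^{3/2}(\xi-\sigma)\,w\,(w_0-w)e^{-\xi\tau}d\xi .
\]

\smallskip
{\sl Step 3: $I\ge0$.} We may assume that $w$ vanishes at some $\xi_1\in(\sigma,3/2)$. Then $\theta<\sqrt{2/3}<5/6<\theta(3/2)$. So $\tau<3/2$, and $\theta\ge\tau/2$ by concavity. On $[\sigma,3/2]$ we have $y/y_0\le7/10$, hence $y_0^2/2\le w_0-w\le y_0^2$.

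The ratio $(\xi-\sigma)/y$ is increasing, so replacing it by its value at $\xi_1$ decreases $I$. Since $2y\,d\xi=dw$, $I$ is at least a positive multiple of
\[
\tfrac12e^{-3\tau/2}w(3/2)^2-w(\sigma)^2\ge\tfrac12\Big[e^{-3\tau/4}\Big(\frac{19}{12}+\frac{3\tau}2\Big)\Big]^2-\frac49 .
\]
The bracket is log-concave and exceeds $1$ at $\tau=0$ and at $\tau=3/2$. Hence $I>0$.
\end{proof}

\begin{lemma}\label{shape3}
If $\sigma<1$ and $N\in\{5,6\}$, there are $A,B>0$ with $A/c>B/(c-1)$ such that $W\ge W_0:=Ae^{-c\tau}-Be^{-(c-1)\tau}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $r=e^{-\tau}$. By \eqref{inter}, the power series $r^{-c}(1+r)^2D=1+(1-\sigma/N)r+\cdots$ has positive coefficients. Hence $D\ge(1-\frac\sigma{10})r^c/(1+r)$.

As $1<b\le2$, we have $\cosh b\tau-1\le\frac{b^2}4(\cosh2\tau-1)=\frac{b^2}8r^{-2}(1-r^2)^2$. The concavity of $(\beta_j)$ and the bound $\beta_1/\beta_0\le1+5\sigma/7$ then give
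\[
k_1(\cosh b\tau-1)\le Br^{c-1}\big(1-(1-\tfrac{5\sigma}7)r^2\big),\qquad B=\frac{b^2\beta_0}8 .
\]
Since $W=D-k_1(\cosh b\tau-1)$, it suffices to check that
\[
B(1+r)\Big(\frac c{c-1}-\big(1-\tfrac{5\sigma}7\big)r\Big)<1-\frac\sigma{10}\qquad\text{for }0\le r\le1 .
\]
If $N=5$, then $B\le\frac9{32}(1-\frac\sigma3)$ and $\frac c{c-1}\le\frac53$, so the left side is at most $\frac{15}{16}(1-\frac\sigma3)$.

If $N=6$, then $B\le\frac12(1-\frac\sigma3)$ and $\frac c{c-1}\le\frac32$. The function $(1+r)(\frac32-r+\frac{5\sigma r}7)$ is affine in $\sigma$. It is at most $\frac{25}{16}$ for $\sigma=0$ and at most $\frac{39}{16}$ for $\sigma=1$. So the left side is at most $(3-\sigma)(25+14\sigma)/96<9/10$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key}]
We use \eqref{M2} and \eqref{three} in each case.

{\sl Case $N\le\sigma+4$.} Here $|b|\le1$, so $W\ge k-k_1\cosh\tau\ge\frac{N-\sigma}{2N}e^{-c\tau}$ by \eqref{inter}. Hence $\Phi(1)\le\mu((0,1])\le C\int Wd\mu$.

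In the remaining cases $b>1$, $p\le2$ and $\M>0$. Also $Y<0$ for large $\tau$, by \eqref{series}.

{\sl Case $\sigma\ge1$.} By Lemma \ref{shape1}, we can apply Lemma \ref{mono2} to $G$.

{\sl Case $\sigma<1$, $N\ge7$.} By Lemma \ref{shape2}, we can apply Lemma \ref{mono1} to $Y$.

{\sl Case $\sigma<1$, $N\in\{5,6\}$.} Let $Y_0=W_0''$, with $W_0$ from Lemma \ref{shape3}. Then $\int Wd\mu\ge\int W_0\,d\mu=\int Y_0\Phi$. We have $Y_0''\ge c^2Y_0$, and $\int\tau^pY_0=\Gamma(p+1)\big(Ac^{1-p}-B(c-1)^{1-p}\big)>0$ because $p\le2$. So Lemma \ref{mono1} applies to $Y_0$.
\end{proof}

\begin{proof}[\bf Proof of Remark \ref{rem}]
Item (a) follows from \eqref{M} and $x\sinh x>2(\cosh x-1)$. For (b) we may assume $b>1$, since otherwise $W>0$. The function $G$ depends only on $N$ and $\sigma$. By Theorem \ref{T3}(i) for $p=2$, the hypothesis says that $\int\tau G>0$. Lemma \ref{shape1} then gives $\int\tau^{p-1}G\ge\tau_0^{p-2}\int\tau G>0$. Item (c) is the last assertion of Lemma \ref{shape1}. Item (d) follows from \eqref{M2}, because $W\sim-\frac12\beta_0e^{-(\sigma+2)\tau}$ at infinity when $b>1$.
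\end{proof}

\section{Regularity of stable solutions and of the extremal solution}\label{s4}
\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $o_j=(U(j+1)-U(j))^p$, $j\in\mathbb Z$. This sequence is bounded by assumption. For integers $T\ge4$ put $O_T=\sum_je^{-\sigma|j-T|/2}o_j$.

\smallskip
{\sl Step 1: a local energy bound.} Let $\Sigma_T$ be the set of pairs $t'<t$ such that $[t',t]$ meets $[T-1,T+1]$. We claim that
\begin{equation}\label{cacc}
\iint_{\Sigma_T}|\delta U|^pk_*\le CO_T .
\end{equation}
H\"older's inequality gives
\begin{equation}\label{hold}
|\delta U|^p\le(\tau+2)^{p-1}\sum_{t'-1<j<t}o_j .
\end{equation}
On $\Sigma_T$ these indices satisfy $|j-T|\le\tau+2$. This takes care of the pairs with $\tau\ge1$.

The other pairs lie in $[T-2,T+2]^2$, where we use the usual Caccioppoli argument for supersolutions (cf.\ \cite{DKP}). Let $\eta$ be a cutoff equal to $1$ on $[T-2,T+2]$ and supported in $[T-3,T+3]$, and let $w=(U(T+3)-U)_+$. Pointwise, $J(\delta w)\delta(w\eta^p)\le-J(\delta U)\delta(w\eta^p)$. Since $f\ge0$, testing with $w\eta^p$ gives $\iint J(\delta w)\delta(w\eta^p)\mathcal K\le0$. By Young's inequality,
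\[
J(\delta w)\delta(w\eta^p)\ge\tfrac12|\delta w|^p\max\{\eta(t),\eta(t')\}^p-C\max\{w(t),w(t')\}^p|\delta\eta|^p .
\]
If one of the two points is in the support of $\eta$, then $\mathcal K\le Ce^{-2aT}k_*$. The two sides are comparable if both points are. Using $|\delta\eta|\le C\min\{1,|\tau|\}$, $p>\sigma$ and \eqref{hold}, we obtain \eqref{cacc}.

\smallskip
{\sl Step 2: use of stability.} Let $T'>T$ be an integer, and let $V=\min\{\max\{U,U(T)\},U(T')\}$. Choose $\zeta\ge0$ equal to $1$ on $[T,T']$, supported in $[T-1,T'+1]$, with $\|\zeta\|_{C^2}\le C$. By \eqref{main},
\[
4\int_0^\infty Y\Phi=2\iint|\delta V|^pY\le\iint\big(|\delta U|^pZ_\zeta+2|\delta V|^pY\big).
\]
The last integrand is symmetric and bounded by $C|\delta U|^pk_*$. For $t'<t$ it vanishes outside $\Sigma_T\cup\Sigma_{T'}$. Proposition \ref{key} and \eqref{cacc} now give
\[
\sum_{T\le j<T'}o_j\le\Phi(2)\le2^p\Phi(1)\le C(O_T+O_{T'}).
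\]
The right side is bounded in $T'$, so $\sum_{j\ge0}o_j<\infty$. Hence $O_{T'}\to0$, and $\sum_{j\ge T}o_j\le CO_T$.

\smallskip
{\sl Step 3: decay.} Multiply the last inequality by $e^{\kappa T}$, where $0<\kappa\le\sigma/4$, and sum over $4\le T\le n$. We get
\[
\sum_{j\ge4}o_j\sum_{T=4}^{\min\{j,n\}}e^{\kappa T}\le C_1\sum_{j\in\mathbb Z}e^{\kappa\min\{j,n\}}o_j<\infty,
\]
with $C_1$ independent of $\kappa$ and $n$. Fix $\kappa$ small and $j_0$ large, so that $\sum_{i=0}^{j_0-4}e^{-\kappa i}\ge2C_1$. For $n\ge j_0$, the terms with $j\ge j_0$ on the right can be absorbed. Letting $n\to\infty$,
\[
\sum_{j\ge j_0}e^{\kappa j}o_j\le\sum_{j<j_0}e^{\kappa j}o_j\le C\sup_{j<j_0}o_j .
\]
Summing the resulting bounds for $o_j^{1/p}$ proves the theorem with $\gamma=\kappa/p$ and $r_0=e^{-j_0}$.
\end{proof}

Below we use the following standard facts.
\begin{itemize}
\item[--] If $\Dp v\le\Dp w$ weakly in $B_1$ and $v\le w$ outside, then $v\le w$ \cite[Proposition 2.10]{IMS}.
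\item[--] A solution in $W_0^{s,p}(B_1)$ with bounded right side is continuous \cite[Theorem 1.1]{IMS}. It is positive if the right side is nonnegative and nontrivial \cite[Theorem A.1]{BF}.
\item[--] Symmetric decreasing rearrangement does not increase the Gagliardo seminorm \cite{AL}.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $g\ge0$ be bounded, radial and nonincreasing. The solution $w\in W_0^{s,p}(B_1)$ of $\Dp w=g$ is the unique minimizer of a functional that does not increase under rearrangement. So $w$ is radial and nonincreasing. The minimal solution $u_\lambda$ is the limit of the iteration $\Dp w_{j+1}=\lambda f(w_j)$, $w_0=0$, and hence has the same properties.

The function $u_\lambda$ minimizes the energy among all $0\le w\le u_\lambda$. Indeed, by \cite[Proposition 4.3]{Z}, the functional with $f$ truncated at $u_\lambda$ has a global minimizer that solves $(P_\lambda)$ and lies below $u_\lambda$. It equals $u_\lambda$ by minimality. Since $u_\lambda$ is continuous and positive in $B_1$, $(S_1)$ holds, and Theorem \ref{T2} gives
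\[
\|u_\lambda\|_\infty\le Cu_\lambda(r_0).
\]
Let $\xi\in W_0^{s,p}(B_1)$ solve $\Dp\xi=\mathbf 1_{B_{r_0}}$, and put $M=u_\lambda(r_0)$. By comparison, $M\ge(\lambda f(M))^{1/(p-1)}\xi(r_0)$. In view of $(F_1)$, $M$ stays bounded as $\lambda\uparrow\lambda^*$. Thus $u_\lambda$ is bounded in $L^\infty$ and, by testing the equation with $u_\lambda$, in $W_0^{s,p}(B_1)$. Weak and pointwise convergence allow us to pass to the limit in the equation.
\end{proof}

\section{Singular extremal solution for the exponential nonlinearity}\label{s5}
\begin{proof}[\bf Proof of Theorem \ref{T3}]
(i) Let $U=\sigma t$. Write $\mathcal B_\zeta=k(\delta\zeta)^2+(m(\tau)-k)\zeta(t)^2+(m(-\tau)-k)\zeta(t')^2$. By \eqref{M2}, the form \eqref{level} is $\sigma^p$ times
\[
\iint|\tau|^{p-2}k(\tau)(\delta\zeta)^2dtdt'-\frac{4\M}{p-1}\int\zeta^2dt .
\]
This is nonnegative if $\M\le0$. If $\M>0$ and $\zeta\not\equiv0$, it is negative at $\zeta(t/L)$ for large $L$.

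\smallskip
(ii) We have $a>2$, since otherwise $W>0$ and $\M>0$. The barriers $\bar u$ and $v_\e$ below lie in $W^{s,p}_{loc}(\R^N)$, and away from the origin they are smooth with nonzero gradient. Points have zero capacity because $N>\sigma$. So pointwise inequalities for them in $B_1^*$ hold weakly in $B_1$.

{\sl Step 1: existence for $\lambda<\lambda_\infty$.} As in \cite{BCMR}, we truncate $u_\infty$ by a concave function. For $0<\eta<1$ let
\[
h(z)=-(p-1)\log\big(\eta+(1-\eta)e^{-z/(p-1)}\big),\qquad\bar u=h(u_\infty).
\]
Then $\bar u$ is bounded in $B_1$ and $\bar u\ge u_\infty$ outside. By concavity,
\[
\Dp\bar u\ge h'(u_\infty)^{p-1}\lambda_\infty e^{u_\infty}=(1-\eta)^{p-1}\lambda_\infty e^{\bar u}.
\]
Let $u_0$ solve the problem with $\lambda=0$. It is bounded below in $B_1$: compare it with a locally Lipschitz function that equals $u_\infty$ outside $B_2$ and a very negative constant in $B_{3/2}$. Monotone iteration from $u_0$ gives, for each $\lambda<\lambda_\infty$, a minimal solution $u_\lambda\le u_\infty$. It is bounded in $B_1$ and nondecreasing in $\lambda$.

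{\sl Step 2: strict subsolutions.} Let $v_\e=-\frac\sigma a\log(|x|^a+\e)<u_\infty$, and let $V_\e(t)$ be its profile. By scaling,
\[
\Dp v_\e=\Xi(\e e^{at})\,e^{v_\e},\qquad\Xi(0^+)=\lambda_\infty .
\]
We claim that $\Xi'<0$. The vector field $\mathcal X=a\partial_\e+e^{at}\partial_t$ satisfies $\mathcal XV_\e=0$ and $\mathcal X(\e e^{at})>0$. For $d(\tau)=V_\e(t)-V_\e(t-\tau)$ it gives $\mathcal Xd=e^{at}(e^{-a\tau}-1)\partial_\tau d$. We apply $\mathcal X$ to \eqref{op} and integrate by parts. The boundary terms at $\tau=\pm\eta$ cancel up to $O(\eta^{p-\sigma})$, and we obtain
\begin{gather*}
\mathcal X\big(\Dp v_\e\big)=-2|\Sp|e^{ct}\,{\rm P.V.}\!\int J(d(\tau))\,n(\tau)\,d\tau,\\
n=(1-e^{a\tau})k'-ce^{a\tau}k .
\end{gather*}
By \eqref{series}, $(j+1)\alpha_{j+1}\ge(j+1+\sigma/2)\alpha_j$. Since $a>2$, it follows that for $\tau>0$
\[
-\frac{k'}k\ge c+\frac{\sigma+2}{e^{2\tau}-1}>c+\frac c{e^{a\tau}-1}.
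\]
Hence $n>0$ on $\R\setminus\{0\}$. The function $V_\e$ is strictly concave, so $d(\tau)>V_\e'(t)\tau$ for $\tau\ne0$. Finally $n(\tau)-n(-\tau)=-2G(\tau)$. The principal value is therefore larger than $-2V_\e'(t)^{p-1}\M\ge0$, which proves the claim.

{\sl Step 3: sweeping.} Fix $\e_0>0$ and $\lambda$ with $\Lambda:=\max\{0,\Xi(\e_0)\}<\lambda<\lambda_\infty$. For large $\e$ we have $v_\e\le u_\lambda$. Suppose this holds for some $\e$, and let $\e'\in[\e_0,\e]$ satisfy $(\e/\e')^{\sigma/a}\Lambda\le\lambda$. Then in $B_1$
\[
\Dp v_{\e'}\le\Lambda e^{v_{\e'}}\le\lambda e^{v_\e}\le\Dp u_\lambda,
\]
so $v_{\e'}\le u_\lambda$. After finitely many steps, $v_{\e_0}\le u_\lambda$. Thus $u_\lambda\uparrow u_\infty$ as $\lambda\uparrow\lambda_\infty$. A solution with parameter at least $\lambda_\infty$ lies above all the $u_\lambda$, so it cannot be bounded.
\end{proof}

\section{Singular stable solution for large $p$}\label{s6}
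Here $N=5$ and $\sigma=1-3/p$. Put $L=p/3$ and $\e=1/(2L)$. Then
\[
b=1+\e,\qquad c=3-\e,\qquad\sigma+2=c-\e=\frac{p-1}L,\qquad\beta_0\to\frac65\ \text{ as }p\to\infty .
\]
We write $A\lesssim B$ if $A\le e^{o(p)}B$ as $p\to\infty$, uniformly in all other variables. For $\tau\ge1$, \eqref{series} gives, uniformly in large $p$,
\begin{equation}\label{far}
k=e^{-c\tau}\big(1+O(e^{-2\tau})\big),\quad m(\tau)=\beta_0e^{-(c-\e)\tau}\big(1+O(e^{-2\tau})\big),\quad m(-\tau)=O(e^{-5\tau}).
\end{equation}
The two remainders are positive. For $|\tau|\le1$ we have $m\asymp|\tau|^{-1-\sigma}$ and $D\le D(0)\le C/(1-\sigma)\le Cp$.

\begin{proof}[\bf Proof of Theorem \ref{T4}]
{\sl Step 1: the logarithm is unstable.} By \eqref{far},
\[
\int_0^\infty\tau^{p-2}W\,d\tau=\Gamma(p-1)c^{1-p}\Big(1-\frac35e^{1/2}+o(1)\Big).
\]
This is positive for large $p$, since $e^{1/2}<5/3$.

\smallskip
{\sl Step 2: the profile.} Let $X=21/20$, $\ell=XL$, $t_n=n\ell$ and $w=0.55^p$. Let $\varrho\ge0$ be a mollification, at unit scale, of the probability density
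\[
L^{-1}e^{t/L-1/10}\,\mathbf 1_{\{0<t/L-1/10<\log2\}} .
\]
Define $U$ by $U(0)=1/2$ and
\[
U'(t)=\sum_{n\in\mathbb Z}\Big[\frac w{\pi((t-t_n)^2+w^2)}+\varrho(t-t_n)\Big].
\]
Then $U$ is smooth, $U(t+\ell)=U(t)+2$, and $U'\gtrsim w$. The function $u=U(-\log|x|)$ lies in $W^{s,p}_{loc}(\R^N)$ and tends to infinity at the origin. Divide the line into three kinds of blocks:
\begin{itemize}
\item[--] the layers $S_n=\{|t-t_n|\le0.85^p\}$;
\item[--] the ramps $R_n=t_n+{\rm supp}\,\varrho$;
\item[--] the remaining parts $F_n$ of $(t_n,t_{n+1})$, for which $\int_{F_n}dU\le C(11/17)^p$.
\end{itemize}
In the variable $x=t/L$, the graph of $U$ converges to the completed graph of a function $\bar U$. It jumps from $0$ to $1$ at $x=0$, equals $\min\{2,\max\{1,e^{x-1/10}\}\}$ on $(0,X)$, and satisfies $\bar U(x+X)=\bar U(x)+2$.

Put $\omega=3e^{-X}=1.049\ldots$ and $\vartheta=e^{-1/10}$, so that $\omega\vartheta<1$. For $t>t'$ let $\psi=\delta U\,e^{-\tau/L}$. We claim that, up to $o(1)$,
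\begin{equation}\label{psi}
\psi\le\begin{cases}
\omega&\text{for all pairs},\\
1&\text{on }S_n\times S_{n'}\text{ with }n\ne n'+1,\\
\omega\vartheta&\text{if one point is on a ramp},\\
\omega\vartheta^2&\text{if both points are on ramps}.
\end{cases}
\end{equation}
It suffices to check this on the limit graph. There one only has to consider $t$ at the top of a jump or on a ramp, and $t'$ at the bottom of a jump or on a ramp. With $n\ge0$ and $y,y'\in[1,2]$, the four possible values of $\psi$ are $e^{-nX}$ times
\[
2n+1,\qquad\frac{\vartheta(2n+y)}y,\qquad\frac{(2n+1-y')y'}\vartheta,\qquad\frac{(2n+y-y')y'}y .
\]
These values are at most $\omega$, $\omega\vartheta$, $0.88$ and $0.79$, respectively, and the first is at most $1$ if $n\ne1$. This proves \eqref{psi}.

By \eqref{far} and the bound on $D$,
\begin{equation}\label{psi2}
(\delta U)^{p-2}D\lesssim\psi^{p-2}\quad(\tau>0),\qquad(\delta U)^{p-2}m(\pm\tau)\lesssim\psi^{p-2}\quad(\tau\ge1).
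\end{equation}
For blocks $n$ periods apart, $\psi\le C(n+1)e^{-nX}$. So summing these bounds over $n$ costs only a constant factor.

\smallskip
{\sl Step 3: the nonlinearity.} Define $f\in C^1(\R)$ by $f(U(t))=\Dp u$. By \eqref{op}, $f(z+2)=e^{\sigma\ell}f(z)$. Differentiate \eqref{op} and integrate by parts, using $\sigma e^{a\tau}k=(m-e^{a\tau}k)'$. We find that $f'(U(t))$ has the sign of
\begin{equation}\label{fp}
U'(t)\int|\delta U|^{p-2}e^{a\tau}k\,dt'-\int|\delta U|^{p-2}m(\tau)\,dU(t').
\end{equation}
The range $3\ell<\tau<3\ell+1$ shows that the first integral is $\gtrsim(6e^{-X})^p=(2\omega)^p$. In the second integral, the part $|\tau|\ge1$ is $\lesssim\omega^p$. For $|\tau|\le1$ we have $|\delta U|\le1+o(1)$. With $t_n$ the point nearest to $t$, it follows that
\[
|\delta U|^{p-2}m\lesssim\frac{|\delta U|^2}{\tau^2}\le C+\frac C{(t-t_n)^2+w^2}\le C+\frac{CU'(t)}w .
\]
Since $U'\gtrsim w$, the second integral is $\lesssim(\omega/0.55)^pU'(t)$. Hence \eqref{fp} is positive for large $p$. So $f$ is increasing, and the relation $f(z+2)=e^{\sigma\ell}f(z)$ shows that $f$ is positive and satisfies $(F_1)$.

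\smallskip
{\sl Step 4: stability.} By Lemma \ref{inner} and \eqref{B}, we must show $\mathcal Q\le\mathcal P$, where
\begin{align*}
\mathcal P&=\iint_{t>t'}(\delta U)^{p-2}m(\tau)\big(\zeta(t)-e^{-b\tau}\zeta(t')\big)^2dU\,dU,\\
\mathcal Q&=2\iint_{t>t'}(\delta U)^{p-2}D(\tau)|\zeta(t)\zeta(t')|\,dU\,dU .
\end{align*}

We first show that $\zeta$ is almost constant on each layer. Let
\[
A_n^-=\Big\{\frac1p\le U-2n\le\frac2p\Big\},\qquad A_n^+=\Big\{\frac1p\le2n+1-U\le\frac2p\Big\}.
\]
These sets have $dU$-measure $1/p$ and lie within $Cpw$ of $t_n$. A point of $S_n$ with $\frac1p\le U-2n\le1-\frac1p$ satisfies $|\delta U|\ge\frac12-\frac2p$ and $|\tau|\le Cpw$ with respect to every point of one of them. Any other point of $S_n$ satisfies $|\delta U|\ge1-\frac3p$ and $|\tau|\le2\cdot0.85^p$ with respect to every point of one of them. In both cases $|\delta U|^{p-2}m\gtrsim(4/3)^p$, and this includes the pairs in $A_n^+\times A_n^-$. Let $z_n$ be the $dU$-mean of $e^{b(t-t_n)}\zeta$ on $A_n^-$. It follows that
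\begin{equation}\label{rigid}
\zeta=e^{-b(t-t_n)}z_n+r\ \text{ on }S_n,\qquad\sum_n\int_{S_n}r^2dU\lesssim(3/4)^p\,\mathcal P .
\end{equation}

Next put $\omega_*=\iint_{S_1\times S_0}(\delta U)^{p-2}k\,dU\,dU$, so that $\omega^p\lesssim\omega_*\lesssim\omega^p$. On $S_{n+1}\times S_n$ we have $e^{-b\tau}=o(1)$ and, by \eqref{far},
\[
m=(\kappa+o(1))k,\qquad\kappa=\frac65e^{X/2}=2.028\ldots>2 .
\]
Restrict $\mathcal P$ to these pairs, and use \eqref{rigid}, the triangle inequality in $L^2$ and $3\omega/4<1$. This gives
\begin{equation}\label{z}
\omega_*\sum_nz_n^2\le\big(\kappa^{-1}+o(1)\big)\mathcal P .
\end{equation}
As $D\le k$, the same pairs contribute at most $(2/\kappa+o(1))\mathcal P$ to $\mathcal Q$.

It remains to show that the other pairs contribute $o(1)\mathcal P$. Put $\|\zeta\|_S^2=\sum_n(\int_{S_n}|\zeta|dU)^2$, and define $\|\zeta\|_R$ and $\|\zeta\|_F$ in the same way. By \eqref{rigid} and \eqref{z}, $\sum_n\int_{S_n}\zeta^2dU\lesssim\omega^{-p}\mathcal P$.

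For $t'\in A_n^-$, the form of $\bar U$ gives $(\delta U)^{p-2}m\gtrsim\vartheta^p$ if $t\in R_n$, and $(\delta U)^{p-2}m\gtrsim(2e^{-X})^p=(2\omega/3)^p$ if $t\in F_n$. Integrate
\[
\zeta(t)^2\le2\big(\zeta(t)-e^{-b\tau}\zeta(t')\big)^2+2\zeta(t')^2
\]
over these pairs, and apply the Cauchy--Schwarz inequality on each block. Since $\frac{11}{17}\cdot\frac32=\frac{33}{34}$, we obtain
\[
\|\zeta\|_S^2\lesssim\omega^{-p}\mathcal P,\qquad\|\zeta\|_R^2\lesssim\vartheta^{-p}\mathcal P,\qquad\|\zeta\|_F^2\lesssim\Big(\frac{33}{34}\Big)^p\omega^{-p}\mathcal P .
\]
By \eqref{psi} and \eqref{psi2}, the remaining part of $\mathcal Q$ is
\begin{align*}
&\lesssim\|\zeta\|_S^2+\big(\omega^p\|\zeta\|_F+(\omega\vartheta)^p\|\zeta\|_R\big)\big(\|\zeta\|_S+\|\zeta\|_F\big)+(\omega\vartheta^2)^p\|\zeta\|_R^2\\
&\lesssim\Big[\omega^{-p}+\Big(\frac{33}{34}\Big)^{p/2}+(\omega\vartheta)^{p/2}\Big]\mathcal P=o(1)\mathcal P .
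\end{align*}
Therefore $\mathcal Q\le(2/\kappa+o(1))\mathcal P\le\mathcal P$ for large $p$, and $u$ satisfies $(S_2)$.
\end{proof}

\end{document}
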